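\documentclass[twoside]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Zb}{\overline{Z}}
\newcommand{\eps}{\varepsilon}

\title[Growth rate of generalized random Fibonacci sequences]{A short proof of the almost-sure growth rate of generalized random Fibonacci sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the random recurrences $F_{n+2}=\lambda F_{n+1}\pm F_n$ and $\widetilde F_{n+2}=|\lambda\widetilde F_{n+1}\pm\widetilde F_n|$, whose signs are independent and equal to $+$ with probability $p$. For $\lambda=2\cos(\pi/k)$, Janvresse, Rittaud and de la Rue proved that the almost-sure growth rate is positive and equal to an explicit integral
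$$\int_0^\infty\log x\,d\nu_{k,\rho}(x),$$
when $p>0$ for the first recurrence and $p>1/k$ for the second. We give a short, self-contained proof which treats both recurrences at once. A single identity between measures provides a stationary law for the quotients of consecutive terms, and also rewrites the integral with a positive integrand. An inequality on Wronskians then carries the result from the stationary sequence to all initial values.
\end{abstract}

\maketitle

\section{Introduction}

The almost-sure growth rate of the recurrence $F_{n+2}=F_{n+1}\pm F_n$ with fair independent signs was computed by Viswanath~\cite{V}, who found the invariant measure required by Furstenberg's formula~\cite{F}. Janvresse, Rittaud and de la Rue dealt with biased signs and absolute values in~\cite{JRR08}. In~\cite{JRR10} they went on to the sequences
\begin{align*}
F_{n+2}&=\lambda F_{n+1}+\eps_nF_n&&\text{(linear case)},\\
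\widetilde F_{n+2}&=|\lambda\widetilde F_{n+1}+\eps_n\widetilde F_n|&&\text{(non-linear case)},
\end{align*}
where $(\eps_n)_{n\ge1}$ are independent, with $\PP(\eps_n=1)=p$ and $\PP(\eps_n=-1)=1-p$. The aim of this article is to give a simpler proof of their main result, which reads as follows.

\begin{theo}[{\cite[Theorem 1.1]{JRR10}}]\label{main}
Let $k\ge3$ be an integer and $\lambda=2\cos(\pi/k)$. For each $\rho\in[0,1]$, formula~\eqref{masses} below defines a probability measure $\nu_{k,\rho}$ on $\RR_+$ by its values on generalized Stern-Brocot intervals. Let the two initial terms be any positive numbers.
\begin{itemize}
\item \textbf{Linear case.} If $p=0$, then $(|F_n|)$ has period $k$. If $0<p\le1$, the equation
$$\Bigl(1-\frac{px}{p+(1-p)x}\Bigr)^{k-1}=1-x$$
has a unique solution $p_R$ in $]0,1]$, and with $\rho:=(1-p_R)^{1/(k-1)}$,
$$\frac1n\log|F_n|\xrightarrow[n\to\infty]{}\int_0^\infty\log x\,d\nu_{k,\rho}(x)>0\quad\text{a.s.}$$
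\item \textbf{Non-linear case.} If $1/k<p\le1$, the equation
$$\Bigl(1-\frac{px}{(1-p)+px}\Bigr)^{k-1}=1-x$$
has a unique solution $p_R$ in $]0,1]$, and with $\rho:=(1-p_R)^{1/(k-1)}$,
$$\frac1n\log\widetilde F_n\xrightarrow[n\to\infty]{}\int_0^\infty\log x\,d\nu_{k,\rho}(x)>0\quad\text{a.s.}$$
\end{itemize}
\end{theo}

In~\cite{JRR10}, $p_R$ is a probability and is described as the unique positive solution. We have made the range $]0,1]$ explicit, since the first equation may have roots larger than $1$ (for example $x=2$ when $p=1$ and $k$ is even).

To our knowledge, the only earlier proof of the whole statement is the original one. It cancels patterns in the sequence of signs, determines the law of the letters which survive, extends this reduction to left-infinite sequences, and couples the one-sided and two-sided processes. It calls on Rosen continued fractions to show that the intervals shrink, and it obtains positivity by comparing the two tails of $\nu_{k,\rho}$, by induction on the rank of the intervals. The theory of i.i.d.\ matrix products offers no direct shortcut in the non-linear case, where the matrices depend on the trajectory.

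None of these steps is needed here. The proof rests on three observations.
\begin{enumerate}
\item A sum of $k$ images of $\nu_{k,\rho}$ can be grouped in two ways. The resulting identity~\eqref{key} gives a stationary law for the quotients of consecutive terms, in both cases.
\item Integrating $\log(x^2-\lambda x+1)$ against the same identity shows that the exponent is positive.
\item The Wronskian of two solutions cannot increase in modulus, even in the non-linear case. This leads to a zero-one law which removes the dependence on the initial values.
\end{enumerate}

The maps $f_j$, the intervals and the measure $\nu_{k,\rho}$ are those of~\cite{JRR10}; we prove all the properties that we use. Checking the invariance of an explicit measure is the method of~\cite{V}, and for $k=3$ the invariant measure of the linear case is described in~\cite[Section~5]{JRR08}. Further credits are given in Section~\ref{sec:connections}.

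We quote only two classical theorems (see \emph{e.g.}~\cite{D}). By \emph{Birkhoff's theorem}, the averages of a stationary sequence of integrable random variables converge almost surely to an integrable limit with the same expectation; ergodicity is not required. By \emph{L\'evy's zero-one law}, $\PP(E\mid\eps_1,\dots,\eps_n)\to\mathbf 1_E$ almost surely for any event $E$ determined by the signs.

\subsection*{Road map}
Section~\ref{sec:measure} constructs $\nu_{k,\rho}$ and establishes the identity~\eqref{key}. From it we deduce the stationary law in Section~\ref{sec:chain} and the positivity of the integral in Section~\ref{sec:positivity}. The proof of Theorem~\ref{main} is completed in Section~\ref{sec:initial}.

\section{Generalized Stern-Brocot intervals and the measure $\nu_{k,\rho}$}\label{sec:measure}

\subsection{The intervals}
Consider the following homographies of $\RR\cup\{\infty\}$:
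$$f(x):=\lambda-\frac1x,\qquad f_0(x):=\lambda+\frac1x,\qquad f_j:=f^j\circ f_0.$$
The numbers $s_j:=\sin(j\pi/k)$ satisfy $s_{j+2}=\lambda s_{j+1}-s_j$, so by induction
\begin{equation}\label{fj}
f_j(x)=\frac{s_{j+1}+s_{j+2}\,x}{s_j+s_{j+1}\,x}.\qquad\text{In particular,}\quad f_{k-2}(x)=\frac1{\lambda+x},\quad f_{k-1}(x)=-x.
\end{equation}
For $0\le j\le k-2$ the coefficients are nonnegative, and $f_j$ maps $[0,\infty]$ homeomorphically onto $I_j:=[b_{j+1},b_j]$, where $b_j:=s_{j+1}/s_j=\cos\frac\pi k+\sin\frac\pi k\cot\frac{j\pi}k$. Since $b_j$ decreases from $b_0=\infty$ to $b_{k-1}=0$, these $k-1$ intervals cover $[0,\infty]$ and have disjoint interiors.

For a word $w=j_1\dots j_\ell$ on the alphabet $\{0,\dots,k-2\}$, set
$$f_w:=f_{j_1}\circ\dots\circ f_{j_\ell},\qquad I_w:=f_w([0,\infty]).$$
The $I_w$ are the \emph{generalized Stern-Brocot intervals} of rank $\ell$. They form a subdivision of $[0,\infty]$ which refines that of rank $\ell-1$.

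The polynomial $N(x):=x^2-\lambda x+1$ has a positive minimum on $\RR$, because $0<\lambda<2$. Writing $N(y)=y(y-\lambda)+1$, we get
\begin{equation}\label{N}
N(f(x))=\frac{N(x)}{x^2},\qquad N(f_0(x))=\frac{N(-x)}{x^2}.
\end{equation}
The distance $d(x,y):=\bigl|\int_x^y dt/N(t)\bigr|$ defines the usual compact topology of $[0,\infty]$.

\begin{lemma}\label{shrink}
The largest $d$-diameter of an interval of rank $\ell$ tends to $0$ as $\ell\to\infty$.
\end{lemma}

\begin{proof}
We have $|f'(x)|=|f_0'(x)|=1/x^2$. By~\eqref{N} and the chain rule, for $0<x<\infty$ and $0\le j\le k-2$,
$$\frac{|f_j'(x)|}{N(f_j(x))}=\frac1{N(-x)}<\frac1{N(x)}.$$
Hence each $f_j$ strictly decreases the distance between distinct points of $[0,\infty]$. Given $\eta>0$, compactness provides $\theta<1$ such that $d(f_j(x),f_j(y))\le\theta\,d(x,y)$ for all $j$ whenever $d(x,y)\ge\eta$. An interval of rank $\ell$ thus has diameter at most $\max(\eta,\theta^\ell d(0,\infty))$.
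\end{proof}

\subsection{The measure}
Fix $\rho\in[0,1]$ and set, with $0^0=1$,
$$Z:=1+\rho+\dots+\rho^{k-2},\qquad \Zb:=Z+\rho^{k-1}=1+\rho Z.$$
We write $g_*\nu$ for the image of a measure $\nu$ by a map $g$.

\begin{lemma}\label{measure}
There is a unique probability measure $\nu=\nu_{k,\rho}$ on $[0,\infty]$ such that, for all words,
\begin{equation}\label{masses}
\nu(I_{j_1\dots j_\ell})=\frac{\rho^{j_1+\dots+j_\ell}}{Z^\ell}.
\end{equation}
It is carried by $]0,\infty[$, the function $\log$ is $\nu$-integrable, and
\begin{equation}\label{selfsim}
Z\nu=\sum_{j=0}^{k-2}\rho^j\,(f_j)_*\nu.
\end{equation}
\end{lemma}

\begin{proof}
Let $J_1,J_2,\dots$ be independent, with $\PP(J_i=j)=\rho^j/Z$ for $0\le j\le k-2$. By Lemma~\ref{shrink}, the nested intervals $I_{J_1\dots J_\ell}$ have a single common point $X$. Let $\nu$ be its law. Then $X=f_{J_1}(X')$, where $X'$ is built in the same way from $J_2,J_3,\dots$, and \eqref{selfsim} follows.

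Only $f_0$ takes values above $\lambda$, and only $f_{k-2}$ takes values below $1/\lambda$. Hence, for $t\ge0$,
$$\PP(X>t+\lambda)=\frac1Z\,\PP(1/X>t),\qquad\PP(1/X>t+\lambda)=\frac{\rho^{k-2}}Z\,\PP(X>t).$$
When $t$ increases by $2\lambda$, both tails are therefore multiplied by $\rho^{k-2}/Z^2$, which is at most $1/4$ since $Z\ge1+\rho^{k-2}$. So $X$ and $1/X$ are integrable, and so is $\log X$.

It follows that, almost surely, $X$ is the image by $f_{J_1\dots J_\ell}$ of a point of $]0,\infty[$. It then lies in no interval of rank $\ell$ other than $I_{J_1\dots J_\ell}$, which gives~\eqref{masses}. Finally, the masses~\eqref{masses} add up to $1$ at each rank, so a probability measure with these masses does not charge the endpoints shared by two intervals. By Lemma~\ref{shrink}, they determine its integral against every continuous function.
\end{proof}

We now extend the sum in~\eqref{selfsim} by one term, and define the probability measure
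$$\mu:=\frac1\Zb\sum_{j=0}^{k-1}\rho^j\,(f_j)_*\nu.$$
By~\eqref{fj}, $(f_{k-1})_*\nu$ is the reflection $\check\nu$ of $\nu$ about $0$. Set apart either the last term of the sum or the first one, and apply~\eqref{selfsim} to the others. This gives
\begin{equation}\label{key}
\boxed{\ \Zb\,\mu\;=\;Z\,\nu+\rho^{k-1}\,\check\nu\;=\;(f_0)_*\nu+\rho Z\,f_*\nu.\ }
\end{equation}

\section{The quotient Markov chain}\label{sec:chain}

To treat the two cases together, we drop the tildes and write
\begin{equation}\label{rec}
F_{n+2}=\varphi(\lambda F_{n+1}+\eps_nF_n),
\end{equation}
where
$$\varphi(x):=x,\ \ c:=1-p\quad\text{(linear case)},\qquad\quad\varphi(x):=|x|,\ \ c:=p\quad\text{(non-linear case)}.$$
By a \emph{solution} we mean a sequence satisfying~\eqref{rec} with $(F_1,F_2)\ne(0,0)$, and with $F_1,F_2\ge0$ in the non-linear case. Two consecutive terms of a solution never both vanish. The quotients $Q_n:=F_{n+1}/F_n$ form a Markov chain,
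$$Q_{n+1}=\varphi(\lambda+\eps_n/Q_n),$$
whose state space $S$ is $\RR\cup\{\infty\}$ in the linear case and $[0,\infty]$ in the non-linear case.

\begin{lemma}\label{parameter}
Let $0<p\le1$, with $p>1/k$ in the non-linear case. Then the equation for $p_R$ in Theorem~\ref{main} has a unique solution in $]0,1]$, and the corresponding $\rho$ is the unique solution in $[0,1[$ of
\begin{equation}\label{rho}
pZ+c\rho^{k-1}=1.
\end{equation}
\end{lemma}

\begin{proof}
As $\rho$ goes from $0$ to $1$, the left-hand side of~\eqref{rho} increases strictly from $p\le1$ to $(k-1)p+c$. The latter number is $1+(k-2)p$ or $kp$, and exceeds $1$. So~\eqref{rho} has a unique solution in $[0,1[$.

In both cases, the equation for $p_R$ is $\bigl(1-\frac{px}{1-c+cx}\bigr)^{k-1}=1-x$. For $x\in\,]0,1]$ the bracket is nonnegative, since $1-c+cx\ge x$. Substituting $x=1-\rho^{k-1}=(1-\rho)Z$ with $\rho\in[0,1[$, and taking roots, we get the equivalent equation $1-\rho=p(1-\rho)Z/(1-c\rho^{k-1})$, which is~\eqref{rho}.
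\end{proof}

\begin{prop}\label{stationary}
Let $\rho$ satisfy~\eqref{rho}, and let $Q_1=\varphi(Y)$, where $Y$ has law $\mu$ and is independent of the signs. Then $(Q_n)$ is stationary, and $|Q_n|$ has law $\nu$.
\end{prop}

\begin{proof}
By the first equality in~\eqref{key}, $|Y|$ has law $\nu$ and is independent of the sign of $Y$. Hence $|Q_1|=|Y|$ is also independent of the sign of $\eps_1Q_1$. This sign is positive with probability $p$ if $Y>0$, and with probability $c$ if $Y<0$. Therefore
$$\PP(\eps_1Q_1>0)=\frac{pZ+c\rho^{k-1}}\Zb=\frac1\Zb,\qquad\PP(\eps_1Q_1<0)=\frac{\rho Z}\Zb.$$
Now $\lambda+\eps_1/Q_1$ equals $f_0(|Y|)$ on the first event and $f(|Y|)$ on the second. By the second equality in~\eqref{key}, its law is $\mu$. Applying $\varphi$, we see that $Q_2$ has the same law as $Q_1$.
\end{proof}

\section{Positivity of the integral}\label{sec:positivity}

\begin{prop}\label{positive}
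For every $\rho\in[0,1]$,
\begin{equation}\label{formula}
\gamma:=\int_0^\infty\log x\,d\nu(x)=\frac{1-\rho^{k-1}}{2\Zb}\int_0^\infty\log\frac{x^2+\lambda x+1}{x^2-\lambda x+1}\,d\nu(x).
\end{equation}
In particular, $\gamma>0$ whenever $\rho<1$.
\end{prop}

\begin{proof}
The integrals $A_\pm:=\int\log N(\pm x)\,d\nu(x)$ are finite by Lemma~\ref{measure}. Integrating $\log N$ against~\eqref{key} and using~\eqref{N}, we obtain
$$ZA_++\rho^{k-1}A_-=(A_--2\gamma)+\rho Z(A_+-2\gamma).$$
Since $(1-\rho)Z=1-\rho^{k-1}$, this reads $2\Zb\gamma=(1-\rho^{k-1})(A_--A_+)$, which is~\eqref{formula}. The integrand on the right of~\eqref{formula} is positive on $]0,\infty[$.
\end{proof}

\section{From the stationary sequence to arbitrary initial values}\label{sec:initial}

For a Borel set $B\subset\,]0,\infty[$, let $E_B$ be the event that $\frac1n\log|F_n|$ converges to a limit belonging to $B$. It is unaffected by rescaling the solution or by dropping its first terms. Its probability thus depends on $(F_1,F_2)$ only through $x=Q_1\in S$. We denote it by $h_B(x)$.

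\begin{prop}\label{zeroone}
Let $0<p<1$ and $B\subset\,]0,\infty[$. If $h_B(x)>0$ for some $x\in S$, then $h_B=1$ on $S$.
\end{prop}

The proof uses two deterministic lemmas.

\begin{lemma}\label{wronskian}
Let $(F_n)$ and $(G_n)$ be solutions with the same signs, starting from $(1,y)$ and $(1,x)$ respectively. If no $G_n$ vanishes, then for all $n$,
$$\Bigl|\frac{F_n}{G_n}-1\Bigr|\le|y-x|\sum_{m=1}^{n-1}\frac1{|G_mG_{m+1}|}.$$
\end{lemma}

\begin{proof}
Set $W_m:=F_{m+1}G_m-F_mG_{m+1}$. All terms being nonnegative in the non-linear case, we have in both cases
$$W_{m+1}=\varphi\bigl((\lambda F_{m+1}+\eps_mF_m)\,G_{m+1}\bigr)-\varphi\bigl((\lambda G_{m+1}+\eps_mG_m)\,F_{m+1}\bigr).$$
The two arguments differ by $-\eps_mW_m$, and $\varphi$ is $1$-Lipschitz. Hence $|W_{m+1}|\le|W_m|\le|W_1|=|y-x|$. It remains to sum the equalities
\[\frac{F_{m+1}}{G_{m+1}}-\frac{F_m}{G_m}=\frac{W_m}{G_mG_{m+1}}.\qedhere\]
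\end{proof}

\begin{lemma}\label{reach}
Let $U$ be a neighborhood in $S$ of a real point $x$. There is an integer $r$ such that, for every $Q_1\in S$, some choice of $\eps_1,\dots,\eps_r$ gives $Q_{r+1}\in U$.
\end{lemma}

\begin{proof}
Choose $\eps_1$ so that $\eps_1/Q_1\in[0,\infty]$; then $Q_2\in[0,\infty]$. From a quotient in $[0,\infty]$, one sign $+$ followed by $j\le k-2$ signs $-$ applies the map $f_j$, since all the intermediate values lie in $[0,\infty]$. In the linear case this also holds for $j=k-1$.

If $x\ge0$, Lemma~\ref{shrink} provides a word $w$ with $I_w\subset U$, and we use the signs which apply $f_w$. If $x<0$, we are in the linear case. We then choose $w$ with $-I_w\subset U$, and apply $f_w$ followed by $f_{k-1}:t\mapsto-t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{zeroone}]
On $E_B$, only finitely many terms vanish. So for some $m$, with positive probability, $E_B$ holds and $F_n\ne0$ for all $n\ge m$. Condition on suitable values of $\eps_1,\dots,\eps_{m-1}$ and restart the sequence at time $m$. We obtain a real $x\in S$ such that, with positive probability, the solution $(G_n)$ starting from $(1,x)$ never vanishes and has a growth rate in $B$.

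This rate is positive, so $\sum_n1/|G_nG_{n+1}|$ is finite on that event. Hence, for some constant $M>0$, the sum is at most $M$ on a subevent $A$ of positive probability. Let $U:=\{y\in S:|y-x|<1/(2M)\}$. By Lemma~\ref{wronskian}, the solution starting from $(1,y)$ with $y\in U$ satisfies $\frac12\le F_n/G_n\le\frac32$ on $A$, so it has the same growth rate as $(G_n)$ there. Thus $h_B\ge\PP(A)$ on $U$.

For any initial values, the Markov property gives
$$\PP(E_B\mid\eps_1,\dots,\eps_n)=h_B(Q_{n+1}).$$
With Lemma~\ref{reach}, this shows that $h_B\ge\delta:=\min(p,1-p)^r\,\PP(A)>0$ on the whole of $S$. The conditional probabilities above are therefore all at least $\delta$. By L\'evy's zero-one law they converge almost surely to $\mathbf 1_{E_B}$, so $E_B$ has probability $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $p=0$ in the linear case, then $F_n=\operatorname{Re}(\alpha e^{in\pi/k})$ for some complex number $\alpha$, so $F_{n+k}=-F_n$. In the remaining cases, Lemma~\ref{parameter} gives $p_R$ and $\rho<1$, and $\gamma>0$ by Proposition~\ref{positive}. Only the convergence is left to prove.

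If $p=1$, then $\rho=0$ and $\nu$ is the Dirac mass at the common point $q$ of the intervals $I_{0\dots0}$. By Lemma~\ref{shrink}, $Q_{n+1}=f_0^n(Q_1)\to q$, whence $\frac1n\log F_n\to\log q=\gamma$.

Let now $p<1$. Consider first the solution starting from $(1,Q_1)$, with $Q_1$ random as in Proposition~\ref{stationary}. By Birkhoff's theorem,
$$\frac1n\log|F_{n+1}|=\frac1n\sum_{i=1}^n\log|Q_i|\xrightarrow[n\to\infty]{}\Gamma\quad\text{a.s.},\qquad\text{with }\EE[\Gamma]=\gamma.$$
Since $Q_1$ is independent of the signs, $\PP(\Gamma\in B)=\EE[h_B(Q_1)]$ for any Borel set $B\subset\,]0,\infty[$.

Take $B=[\gamma,\infty[$. As $\EE[\Gamma]=\gamma$, we have $\PP(\Gamma\in B)>0$, so Proposition~\ref{zeroone} gives $h_B=1$. Thus $\Gamma\ge\gamma$ almost surely, which forces $\Gamma=\gamma$ almost surely. Applying the proposition again with $B=\{\gamma\}$, we get $h_{\{\gamma\}}=1$ on $S$. This is the required convergence, for all initial values.
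\end{proof}

\begin{remark}
For $p<1$, the proof covers every initial pair other than $(0,0)$, with entries of any sign in the linear case and nonnegative entries in the non-linear case. The hypothesis $p>1/k$ is used only in Lemma~\ref{parameter}: in the non-linear case, \eqref{rho} says that $1+\rho+\dots+\rho^{k-1}=1/p$.
\end{remark}

\section{Connections with earlier work}\label{sec:connections}

\subsection{The stationary law}
The relation $f_{k-1}(x)=-x$ is the one on which the reduction of~\cite{JRR10} is based, and~\eqref{selfsim} is the invariance of $\nu_{k,\rho}$ for the chain obtained there after reduction. What~\eqref{key} adds is that one more term yields a stationary law for the chain \emph{before} reduction. In the linear case, the mass $\rho^{k-1}/\Zb$ which $\mu$ gives to the negative half-line agrees, by~\eqref{rho}, with the sign-flip frequency computed in~\cite{JRR10}.

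Stationary measures of this product form are familiar for random walks on free products of cyclic groups; see Mairesse and Math\'eus~\cite{MM}. For the modular group, mixtures of two Bernoulli measures carried by the two half-lines are studied by Forghani and Kaimanovich~\cite{FK}. For $k=3$ and $p=1/2$, the scaling of the tails used in Lemma~\ref{measure} was noted by Sire and Krapivsky~\cite{SK}.

\subsection{The quadratic form}
Up to a constant factor, $a^2-\lambda ab+b^2$ is the squared radius of the circle used in~\cite{JRR10} to bound the non-linear sequence when $p=0$. In the linear case, \eqref{formula} is Furstenberg's formula for the norm associated with this form, and positivity also follows from~\cite{F}. The compactness argument of Lemma~\ref{shrink} is the usual one for weak contractions; see Hata~\cite{H}.

\subsection{The zero-one law}
For linear recurrences, Lemma~\ref{wronskian} is the classical reduction of order. Passing from local contraction to a statement valid at every starting point is a standard scheme for random maps; see for instance Malicet~\cite{M} and Barrientos and Malicet~\cite{BM}. Here the Wronskian inequality supplies the local contraction directly, and no result of that theory is used.

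\end{document}
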